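# Can Trees and Tree-Like Graphs Be Approximately Counted up to Isomorphism?

Claude

*Autonomous unpublished manuscript*

## Abstract

How many pairwise non-isomorphic subtrees does a given tree have? Goldberg and Jerrum proved in 2000 that computing this number is #P-complete, and to our knowledge its approximability has remained open. We give a fully polynomial-time randomized approximation scheme (FPRAS), with no restriction on degrees, and a polynomial-time almost uniform sampler of the isomorphism classes. We obtain the same for the unlabelled $n$-vertex graphs of treewidth at most $k$ that satisfy a fixed monadic second-order sentence. For general $k$, only the labelled version of that problem had been solved.

Both results build on the idea behind the FPRAS of Arenas, Croquevielle, Jayaram and Riveros for tree automata: a dynamic program stores a small random sketch of each intermediate set and reuses it at all later levels. Two ingredients carry this idea to isomorphism classes. One is a replacement inequality that controls the dependence caused by reuse. The other is an efficient bijection that turns the unordered children of a vertex into a basis of a matroid.

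## 1 Introduction

A *subtree* of a tree $T$ is a nonempty connected subgraph. A simple dynamic program counts the subtrees of $T$, and bipartite matching decides whether a given tree is isomorphic to one of them [Mat78]. Neither algorithm tells us how many isomorphism classes the subtrees form. This number can be exponential in the size of $T$ [CSW18], and computing it is #P-complete [GJ00].

Since the decision problem is easy, one may still hope to approximate the number. Sampling a random subtree does not suffice, because some classes have exponentially more copies than others. Our first result settles the question.

**Theorem 1.1** (Theorem 3.2 informal). *There is an FPRAS for the number of non-isomorphic subtrees of a given tree, and a fully polynomial-time almost uniform sampler (FPAUS) of their isomorphism classes.*

**Unlabelled graphs.** The same difficulty arises when we generate a random member of a graph class. Zou, Wang, Chang, Wang and Kuželka [ZWC+26] recently showed how to count and sample the *labelled* graphs of treewidth at most $k$ with a given monadic second-order (MSO) property. They use the vertex labels to single out one decomposition of each graph. Unlabelled graphs offer no such choice, and they are distributed differently, since labelling weights each class by the inverse of its number of automorphisms.

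**Theorem 1.2** (Theorem 6.2 informal). *Fix $k$ and an MSO sentence $\varphi$. The unlabelled $n$-vertex graphs of treewidth at most $k$ that satisfy $\varphi$ admit an FPRAS and an FPAUS, with $n$ given in unary.*

**Replacement systems.** We derive both theorems from a statement about families of sets whose elements are assembled from smaller parts. We call such a family a *replacement system* if it satisfies four conditions, given in Definition 2.4. The main two say that repeated parts are rare and that a single level of assembly can be counted approximately.

**Theorem 1.3** (Theorem 4.3 informal). *Every set in a replacement system admits an FPRAS and an FPAUS.*

### 1.1 Technical Overview

**Sketches for tree automata.** Arenas, Croquevielle, Jayaram and Riveros [ACJR20] count the ordered trees accepted by a tree automaton from the bottom up. For each intermediate set they keep a size estimate and a polynomial-size sample, or *sketch*. At the next level, the sketches stand in for the exponentially large alphabet of an inner counting problem, which in their case concerns a word automaton. A final rejection step corrects the distribution of each sample. We follow this plan with a different inner problem and a different analysis.

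**What changes without order.** Root $T$, and let $S_v$ be the set of rooted classes of subtrees whose top vertex is $v$. An element of $S_v$ is a multiset of trees that can be matched to distinct children $i$ of $v$, each tree lying in the corresponding $S_i$. The sets $S_i$ overlap, so one multiset may have a single matching while another has exponentially many. Processing the children one at a time does not remove this ambiguity, since a multiset can be split in exponentially many ways.

**One coin per class.** We toss one biased coin for every isomorphism class. A class enters the sketch if its own coin and those of all the classes hanging inside it come up heads. The biases are chosen to keep only polynomially many members of each $S_v$. Dependent sketches of this kind, analysed through the overlap of derivations, are due to Meel and de Colnet [MdC26].

Dependence arises when a branch occurs twice, in one tree or in two. Such a repeated branch can be replaced by any other branch that fits at the same vertex of $T$. The original tree can be recovered from the new one by recording where to copy from. Hence repetitions of a branch drawn from a large set are rare, and this bounds every moment of our estimator.

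**One level is a matroid.** Even a small sketch gives exponentially many multisets at a vertex of large degree. We show that these correspond to the bases of a transversal matroid, by a bijection that preserves the set of distinct branches. The algorithm of Anari, Liu, Oveis Gharan and Vinzant [ALOV19] then solves the inner problem.

### 1.2 Other applications of the FPRAS

**Minor-closed classes.** Theorem 1.2 covers the unlabelled graphs in every minor-closed class that excludes a planar graph.

**Unordered tree automata.** For automata of bounded arity, we can count the accepted trees of a given size up to permutations of children. This also handles subtrees of a *prescribed size* in trees of bounded degree. The prescribed-size problem for unbounded degree remains open.

### 1.3 Related work

Unlabelled structures are traditionally sampled from an unambiguous decomposition, as for trees [Wil81] and in Pólya–Boltzmann sampling [BFKV11]. Polynomial ambiguity can be removed by rejection [BGS00]. The Burnside process needs no decomposition, but it can mix slowly [GJ02]. Unlabelled $k$-trees, the edge-maximal graphs of treewidth $k$, have been enumerated [GD12], and unlabelled chordal graphs can be sampled efficiently [HL25]. We know of no earlier polynomial-time sampler for all unlabelled graphs of treewidth at most $k$, for general $k$. In the labelled setting, the algorithm of [ZWC+26] is exact and its exponent does not depend on $k$. Ours has neither property.

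The reuse of samples was introduced for word automata in [ACJR19]. It has since been applied to tree automata [ACJR20], context-free grammars and DNNF circuits [MdC26], network reliability [FFG26], and words modulo partial commutation [dCMM26]. The algorithms for tree automata, grammars and circuits rely on products being injective: a string or ordered tree determines its two factors once their positions are fixed. Multiset union does not have this property.

The equality of cardinalities behind our bijection is, in different language, a theorem of Oh [Oh13], who proved it using generalized permutohedra. We give a direct proof because we need to compute the bijection efficiently.

## 2 Preliminaries

### 2.1 Trees

Unless stated otherwise, rooted trees are unordered. The *branch* of a rooted tree at a vertex $a$ consists of $a$ and all its descendants. An *antichain* is a set of vertices none of which is an ancestor of another. A *class* is an isomorphism class. We represent a class of rooted trees by its sorted parenthesis string.

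### 2.2 Approximate counting and sampling

An *FPRAS* for a quantity $N$ returns a value in $(1\pm\varepsilon)N$ with probability at least $1-\delta$, in time polynomial in the input size, $1/\varepsilon$ and $\log(1/\delta)$. An *FPAUS* for a nonempty set $S$ returns an element of $S$ or $\bot$. Each element has probability $(1\pm\delta)/|S|$, and the time is polynomial in the input size and $\log(1/\delta)$. *Distance* between distributions means total variation distance.

Let $\mathcal U(S,M)$ be the distribution that gives probability $1/M$ to each element of $S$ and the remaining probability to $\bot$.

**Observation 2.1.** *Let $S$ be a nonempty set of strings of polynomial length with a polynomial-time membership test. Suppose that, in time polynomial in the input size and $\log(1/\delta)$, we can find $M\le \mathrm{poly}\cdot|S|$ with probability $1-\delta$, and sample within distance $\delta$ of $\mathcal U(S,M)$. Then $S$ admits an FPRAS and an FPAUS.*

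*Proof.* A trial succeeds with inverse-polynomial probability. So $M$ times the fraction of successes in polynomially many trials estimates $|S|$, and the first success is almost uniform. For the pointwise guarantee, discard outputs outside $S$ and make the total error at most $\delta/|S|$. This is affordable because $\log|S|$ is polynomial. ∎

For weights $\lambda$ and a set $J$, write $\lambda(J)=\prod_{y\in J}\lambda(y)$.

**Theorem 2.2** ([ALOV19]). *Given a matroid by an independence oracle, and positive rational weights $\lambda$ on its elements, there is an FPRAS for the sum of $\lambda(J)$ over all bases $J$.*

This is their sampler for homogeneous strongly log-concave distributions, combined with the usual reduction from counting to sampling [JVV86]. Positive weights preserve strong log-concavity.

### 2.3 Replacement systems

Consider finite sets $S_1,\dots,S_m$ of *objects*, called *sorts*, which may overlap. Put $N_t=|S_t|$. Each object $x$ has a set $\partial x$ of objects, its *parts*. We require the parts of each $x\in S_t$ to lie in $S_1\cup\dots\cup S_{t-1}$. For $y$ in this union, let
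$$\nu_t(y)=\min\{N_s : s<t,\ y\in S_s\}.$$

The *unfolding* $U(x)$ is the tree whose root is labelled $x$ and whose branches below the root are the unfoldings of the parts of $x$, in lexicographic order. We list its nodes in preorder and write $\langle a\rangle$ for the label of node $a$. The *height* of $x$ is the height of $U(x)$. Let $D(x)$ be the set of labels of the non-root nodes.

A set $F$ of objects is *closed* if it contains the parts of its members. For example, $D(x)$ is closed. For closed $F$, a non-root node of $U(x)$ is an *$F$-repeat* if its label belongs to $F$ or occurs at an earlier node.

**Lemma 2.3.**

1. *Every descendant of an $F$-repeat is an $F$-repeat.*
2. *The non-root nodes that are not $F$-repeats carry each label in $D(x)\setminus F$ exactly once, and no other label.*
3. *Let $a$ be an $F$-repeat with $\langle a\rangle\notin F$, and let $b$ be the first node with this label. Then $b$ is neither the root nor an $F$-repeat, and all descendants of $b$ precede $a$.*

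*Proof.* Nodes with equal labels have identical branches, so neither is an ancestor of the other. The whole branch of the earlier node therefore precedes the later node. All three statements follow from this and the closure of $F$. ∎

**Definition 2.4.** The sorts form a *replacement system with parameter $L$* if the following hold.

**(R1) Size.** There are at most $L$ sorts, objects are bit strings of length at most $L$, and unfoldings have at most $L$ nodes.

**(R2) Membership.** In time $\mathrm{poly}(L)$ we can decide whether $x\in S_t$ and compute $\partial x$.

**(R3) Replacement inequality.** For every $t$, every closed $F$ and every $j\ge0$,
$$\sum_{x\in S_t}\ \sum_{A}\ \prod_{a\in A}\nu_t(\langle a\rangle)\ \le\ \bigl(L(|F|+1)\bigr)^j\,N_t ,$$
where $A$ ranges over the antichains of $j$ $F$-repeats in $U(x)$.

**(R4) One-level oracle.** Given $t$, an explicit set $P$ of objects and positive rational weights $\lambda$ on $P$, call $x\in S_t$ a *candidate* if $\partial x\subseteq P$. Let $Z$ be the sum of $\lambda(\partial x)$ over all candidates.

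- **(a)** There is an FPRAS for $Z$.
- **(b)** Given also $M\ge 2Z$ and $\delta$, we can sample within distance $\delta$ of the distribution that gives each candidate probability $\lambda(\partial x)/M$ and $\bot$ the rest. The time is polynomial in $L$, the input size and $\log(1/\delta)$, even if $M<2Z$.

## 3 From Subtrees to Replacement Systems

Our main problem is the following.

> **Problem:** #SubTrees
> **Input:** A tree $T$ with $n$ vertices
> **Output:** The number of isomorphism classes of subtrees of $T$

Root $T$ anywhere and number its vertices so that children precede their parents. Let $S_v$ be the set of rooted classes of subtrees with top vertex $v$. The parts of a class are the *distinct* classes of the branches at the children of its root.

**Proposition 3.1.** *These sorts form a replacement system with $L=\mathrm{poly}(n)$.*

*Proof.* Condition (R1) is clear. A class lies in $S_v$ exactly when the branches below its root can be assigned to distinct children $i$ of $v$, each branch lying in the corresponding $S_i$. Bottom-up bipartite matching therefore gives (R2). Condition (R4) is proved in Section 5.

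For (R3), fix $v$, $F$ and $j$. For each $x\in S_v$, fix a subtree $X$ of $T$ with top vertex $v$ and class $x$. Embed $U(x)$ in $X$ from the root down, choosing for each part one child whose branch has that class. Each non-root node $a$ of $U(x)$ is now a proper descendant of $v$ in $T$, and $\langle a\rangle\in S_a$. In particular, $\nu_v(\langle a\rangle)\le N_a$.

The left side of (R3) is thus at most the number of tuples $(x,A,y_1,\dots,y_j)$, where $A=\{a_1,\dots,a_j\}$ is an antichain of $F$-repeats listed in preorder and $y_i\in S_{a_i}$. We encode these tuples injectively.

For each $i$, replace the branch of $X$ at $a_i$ by a subtree of $T$ with top vertex $a_i$ and class $y_i$. Since $A$ is an antichain, the result is a subtree $X'$ of $T$, and its class $x'$ lies in $S_v$.

The *source* of $a_i$ is the object $\langle a_i\rangle$ if this lies in $F$. Otherwise it is the first node $b_i$ with the same label. By Lemma 2.3, $b_i$ is not at or below any member of $A$, so it is still a vertex of $X'$.

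Identify $X'$ with a fixed representative of $x'$. Record $x'$ and, for each $i$:

- the preorder number of $a_i$ in $U(x)$;
- the vertex $a_i$ of $X'$;
- the source of $a_i$.

There are at most $N_v\bigl(n^2(n+|F|)\bigr)^j\le N_v\bigl(n^3(|F|+1)\bigr)^j$ records.

The record determines the tuple. The class $y_i$ is that of the branch of $X'$ at $a_i$. To recover $x$, go through $i=1,\dots,j$ and overwrite the branch at $a_i$ with a copy of its source, meaning either the recorded object or the current branch at $b_i$. By Lemma 2.3(3), any $a_l$ below $b_i$ has $l<i$. So the branch at $b_i$ has been restored by the time it is copied, and the final tree has class $x$. The preorder numbers then give $A$. ∎

**Theorem 3.2.** *#SubTrees admits an FPRAS, and the set of classes that it counts admits an FPAUS.*

*Proof.* Let $N$ be the number of unrooted classes. Say that a pair $(v,x)$ with $x\in S_v$ *represents* the unrooted class of $x$. Every class of subtrees has a representing pair. Given any tree, we can list its representing pairs by trying all rootings and all $v$. A tree has at most $n$ rootings, so $N_v\le nN$ for every $v$.

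Theorem 4.3(a), proved below, gives estimates $E_v\in[N_v/2,2N_v]$. Put $M=16\max_vE_v$. Choose $v$ uniformly and sample from $\mathcal U(S_v,M)$ by Theorem 4.3(b). If the result is an object $x$ and $(v,x)$ is the lexicographically first pair representing its unrooted class, output that class. Otherwise output $\bot$.

Up to the chosen error, each class is output with probability $1/(nM)$, and $nM\le32n^2N$. Observation 2.1 completes the proof. ∎

## 4 An FPRAS and Almost Uniform Sampler for Replacement Systems

Fix a replacement system and an index $t$. We assume inductively that we know estimates
$$N_s/2\le E_s\le 2N_s\qquad(s<t),$$
and that the empty sorts among these have been discarded. We first analyse an ideal sketch and then show how to generate it.

**The ideal sketch.** Let $B\ge1$ be a parameter. Give sort $s<t$ the *rate* $\rho_s=\min\{1,2B/E_s\}$, so that $\rho_s\le 4B/N_s$.

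Let $\mathcal X=\bigcup_{s<t}S_s$. The *home* of $y\in\mathcal X$ is the sort of highest rate among those $s<t$ that contain $y$, with ties broken by index. Write $\rho(y)$ for its rate. Comparing with the sort that attains $\nu_t(y)$ gives
$$\rho(y)<1\quad\Longrightarrow\quad 1/\rho(y)\le\nu_t(y)/B. \tag{1}$$

Define weights and coin biases recursively by
$$W(y)=\max\{1/\rho(y),\,W(\partial y)\},\qquad c(y)=\frac{W(\partial y)}{W(y)}=\min\{1,\rho(y)W(\partial y)\}.$$
Here $W(\partial y)$ is the product of the weights of the parts. Both quantities are computable in polynomial time, and by telescoping,
$$\prod_{a\in U(y)}c(\langle a\rangle)=1/W(y). \tag{2}$$

Toss an independent coin of bias $c(y)$ for each $y\in\mathcal X$. The *ideal sketch* $\mathcal P$ consists of the objects $y$ for which all coins in $\{y\}\cup D(y)$ are heads. For closed $F\subseteq\mathcal X$, let $H_F$ be the event that all coins in $F$ are heads. Then $\partial x\subseteq\mathcal P$ is the event $H_{D(x)}$. For $s\le t$, define the estimator
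$$Z_s=\sum_{x\in S_s:\ \partial x\subseteq\mathcal P}W(\partial x).$$

**Lemma 4.1.** *Let $s\le t$ and $0<\theta<1$, and let $F\subseteq\mathcal X$ be closed.*

1. *$W(\partial x)\Pr[H_{D(x)}\mid H_F]\ge1$ for every $x\in S_s$. In particular, $\mathbb E[Z_s]\ge N_s$.*
2. *If $\ell\ge 1$ is an integer with $L(|F|+\ell L)\le\theta B$, then $\mathbb E[Z_s^\ell\mid H_F]\le\bigl(N_s/(1-\theta)\bigr)^\ell$.*

*Proof.* By (2), $W(\partial x)$ is the product of $1/c(\langle a\rangle)$ over the non-root nodes of $U(x)$. By Lemma 2.3(2), $\Pr[H_{D(x)}\mid H_F]$ is the product of $c(\langle a\rangle)$ over the non-root nodes that are not $F$-repeats. Using Lemma 2.3(1) and (2) again,
$$W(\partial x)\Pr[H_{D(x)}\mid H_F]=\prod_{a\text{ an }F\text{-repeat}}\frac1{c(\langle a\rangle)}=\prod_{a}W(\langle a\rangle), \tag{3}$$
where the last product is over the topmost $F$-repeats. This proves part 1.

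Unrolling the definition of $W$ shows that $W(y)$ is the product of $1/\rho(\langle a\rangle)$ over some antichain of $U(y)$. Hence (3) is such a product over an antichain $A$ of $F$-repeats. Delete from $A$ the nodes of rate $1$. By (1) and $\nu_t\le\nu_s$, the quantity (3) is at most $\prod_{a\in A}\nu_s(\langle a\rangle)/B$. Summing over $x\in S_s$ and applying (R3),
$$\mathbb E[Z_s\mid H_F]\le N_s\sum_{j\ge0}\Bigl(\frac{L(|F|+1)}{B}\Bigr)^j\le\frac{N_s}{1-\theta}.$$
This is part 2 for $\ell=1$. For larger $\ell$, expand one factor:
$$\mathbb E[Z_s^\ell\mid H_F]=\sum_{x\in S_s}W(\partial x)\Pr[H_{D(x)}\mid H_F]\ \mathbb E\bigl[Z_s^{\ell-1}\mid H_{F\cup D(x)}\bigr].$$
The set $F\cup D(x)$ is closed and has at most $|F|+L$ elements. So induction bounds the last factor, and the case $\ell=1$ bounds the remaining sum. ∎

Taking $\theta=1/2$ and applying Markov's inequality gives
$$\Pr[Z_s>4N_s\mid H_F]\le2^{-\ell}\qquad\text{whenever } B\ge2L(|F|+\ell L). \tag{4}$$

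**Generating the sketch.** There are exponentially many coins, but few relevant ones come up heads. We find those with the one-level oracle.

> **Algorithm 1:** Sketch$(t,B,\ell)$
>
> Set $P=\emptyset$ and $K=\ell+\lceil\ln(32BL^2)\rceil$. For $h=0,\dots,L-1$:
>
> 1. For each $s<t$:
>    - Call (R4b) on sort $s$, set $P$, weights $W$ and bound $M=16E_s$. The number of calls is Poisson with mean $K\rho_sM$.
>    - Mark each distinct returned candidate $x$ of height $h$ and home $s$ with probability
>    $$\frac{(1-e^{-K})\,c(x)}{1-\exp(-K\rho_sW(\partial x))}.$$
> 2. Add the marked objects to $P$.
>
> Return $P$.

**Lemma 4.2.** *If $B\ge2L^2\ell$, then Algorithm 1 can be implemented in time $\mathrm{poly}(L,B,\ell)$, with output within distance $(L+1)2^{-\ell}$ of $\mathcal P$.*

*Proof.* The marking probability is at most $1$, because concavity gives $1-e^{-Ku}\ge(1-e^{-K})\min\{1,u\}$ for $u\ge0$.

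The ideal sketch can also be built in steps indexed by $(h,s)$. At step $(h,s)$, let $P$ be the set of its members of height less than $h$. Toss the coins of the objects that have height $h$, home $s$ and all parts in $P$. Different steps use different coins.

By (4), except with probability $L2^{-\ell}$ we have $Z_s\le4N_s$ for all $s<t$. In that case the total candidate weight $Z$ at each step satisfies $Z\le Z_s\le4N_s\le M/2$.

Consider a step at which the two processes have the same $P$ and $Z\le4N_s$, and suppose for now that the oracle has no error. By Poisson splitting, the numbers of times that the candidates $x$ are returned are independent Poisson variables with means $K\rho_sW(\partial x)$. Each candidate of height $h$ and home $s$ is therefore marked independently with probability $(1-e^{-K})c(x)$. The step can be coupled with the ideal step except with probability
$$e^{-K}\sum_xc(x)\le e^{-K}\rho_sZ\le16Be^{-K}.$$
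Over at most $L^2$ steps, this adds up to at most $2^{-\ell}/2$.

Each Poisson mean is at most $32KB$. We truncate the number of calls at a polynomial bound, compute probabilities to polynomially many bits, and run the oracle with exponentially small error. These changes can be made to contribute at most $2^{-\ell}/2$ in total. They also bound $|P|$ and the running time in every execution. ∎

**Theorem 4.3.** *In a replacement system with parameter $L$, the following hold for every $t$.*

- **(a)** *There is an FPRAS for $N_t$, running in time $\mathrm{poly}(L,1/\varepsilon,\log(1/\delta))$.*
- **(b)** *Given $M\ge8N_t$, we can sample within distance $\delta$ of $\mathcal U(S_t,M)$ in time polynomial in $L$, $\log(1/\delta)$ and the bit length of $M$.*

*In particular, every nonempty sort admits an FPAUS.*

*Proof.* Suppose first that the estimates $E_s$ for $s<t$ are available.

(a) Put $\theta=\varepsilon^2/300$, $\ell=\lceil\log_2(20(L+1))\rceil$ and $B=2L^2\max\{1/\theta,\ell\}$. Lemma 4.1 with $F=\emptyset$ gives
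$$\mathbb E[(Z_t-N_t)^2]\le\bigl((1-\theta)^{-2}-1\bigr)N_t^2\le3\theta N_t^2 .$$
So $Z_t\in(1\pm\varepsilon/3)N_t$ except with probability $0.09$.

Generate the sketch by Lemma 4.2, with error at most $0.05$. Then estimate $Z_t$ within $1\pm\varepsilon/3$ by (R4a), with failure probability $0.05$. The result lies in $(1\pm\varepsilon)N_t$ with probability more than $3/4$. The median of $O(\log(1/\delta))$ independent runs has the required confidence.

(b) Put $\ell=\lceil\log_2(4(L+4)/\delta)\rceil$ and $B=2L^2(\ell+1)$. Generate a sketch and call (R4b) once, on sort $t$ with weights $W$ and bound $M$. If a candidate $x$ is returned, accept it with probability
$$\frac1{W(\partial x)\Pr[H_{D(x)}]},\qquad\text{where }\ \Pr[H_{D(x)}]=\prod_{z\in D(x)}c(z).$$
This is at most $1$ by Lemma 4.1(1).

Compare this with an idealized procedure that uses $\mathcal P$ and an exact oracle, and outputs $\bot$ whenever $Z_t>4N_t$. It outputs each $x\in S_t$ with probability
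$$\frac{\Pr[H_{D(x)}\text{ and }Z_t\le4N_t]}{M\Pr[H_{D(x)}]}=\frac{\Pr[Z_t\le4N_t\mid H_{D(x)}]}{M}.$$
By (4) with $F=D(x)$, this lies between $(1-2^{-\ell})/M$ and $1/M$.

By Lemma 4.2 and (4), the real procedure is within distance $(L+3)2^{-\ell}$ of the idealized one, if the last call and the acceptance step have total error at most $2^{-\ell}$. Hence it is within $(L+4)2^{-\ell}\le\delta/4$ of $\mathcal U(S_t,M)$.

It remains to supply the estimates. Apply (a) to $s=1,\dots,t-1$ in turn, with fresh randomness, $\varepsilon=1/4$ and failure probability $\delta/(2L)$. Discard a sort if its estimate is $0$. Otherwise round the estimate up to an integer $E_s$, capped at $2^{L+2}$ to bound its bit length. All the $E_s$ are valid except with probability $\delta/2$, and we run the final stage with error $\delta/2$.

The last statement follows from Observation 2.1 with $M=16E_t$. ∎

## 5 Counting Unordered Children via Matroid Bases

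We now prove (R4) for subtrees, which completes Proposition 3.1.

Consider a bipartite graph between a set $C$ of *slots* and a set $J$. The *options* of a slot are its neighbours and $\bot$. An *assignment* $\sigma$ gives each slot one of its options. Its *profile* is the vector $(|\sigma^{-1}(u)|)_{u\in J}$. A profile is *full* if all its entries are positive.

**Lemma 5.1.** *There is a polynomial-time computable bijection $\Psi$ from the sets $I\subseteq C$ that have a perfect matching with $J$ to the full profiles of assignments.*

*Proof.* Give the edges values $w(i,u)$ that are distinct powers of two, and put $w(i,\bot)=0$. We also consider assignments on subsets of $C$. Call an assignment *optimal* if it has the largest total value among those with the same domain and profile. Distinct assignments on one domain have distinct values, so each profile has exactly one optimal assignment.

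*Prices.* Say that a function $\pi$ on $J\cup\{\bot\}$ with $\pi(\bot)=0$ *supports* $\sigma$ if every $\sigma(i)$ maximizes $w(i,u)-\pi(u)$ over the options $u$ of $i$. Summing over the slots shows that a supported assignment is optimal.

Define a digraph $\Gamma(\sigma)$ on $J\cup\{\bot\}$. For every slot $i$ in the domain and every option $u\ne\sigma(i)$ of $i$, it has an arc from $u$ to $\sigma(i)$, with label $i$ and length $w(i,\sigma(i))-w(i,u)$. Arcs with different heads have different labels.

Let $\sigma$ be optimal with a full profile. Then $\Gamma(\sigma)$ has no negative cycle, since moving the slots on a simple negative cycle from heads to tails would keep the profile and raise the value. Every $u\in J$ receives an arc from $\bot$, so its distance $d_\sigma(u)$ from $\bot$ is defined.

A function $\pi$ supports $\sigma$ exactly when it increases along each arc by at most the length of that arc. Hence $d_\sigma$ supports $\sigma$, and $d_\sigma\ge\pi$ for every supporting $\pi$.

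*The map.* Given $I$, let $\mu$ be the perfect matching of $I$ with $J$ of largest value, and put $d=d_\mu$. Extend $\mu$ to an assignment $\sigma$ on $C$ by giving each $i\notin I$ an option that maximizes $w(i,u)-d(u)$. Let $\Psi(I)$ be the profile of $\sigma$, which is full. Computing it takes one weighted matching and one shortest-path computation.

The maximizer for $i\notin I$ is unique. To see this, fix a shortest-path tree of $\Gamma(\mu)$ rooted at $\bot$. Any difference $d(u)-d(u')$ is a signed sum of lengths of distinct tree arcs, and these arcs have distinct labels. So it is a combination, with coefficients in $\{-1,0,1\}$, of values of edges at $I$. A tie between two options of $i$ would give a nontrivial relation with such coefficients among distinct powers of two, which is impossible.

*Injectivity.* Since $d$ supports $\sigma$, the assignment $\sigma$ is optimal and $d_\sigma\ge d$. Since $\Gamma(\mu)\subseteq\Gamma(\sigma)$, also $d_\sigma\le d$. Thus the profile $\Psi(I)$ determines $\sigma$, and then $d$.

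Each $i\in I$ labels the tree arc entering $\mu(i)$, and both ends of that arc are maximizers for $i$. So $I$ is the set of slots with more than one maximizer, and it too is determined.

*Surjectivity.* Given a full profile, take its optimal assignment $\sigma$ and a shortest-path tree of $\Gamma(\sigma)$. Let $I$ be the set of labels of the tree arcs. Exactly one tree arc enters each $u\in J$, so $\sigma$ matches $I$ perfectly with $J$.

This matching is supported by $d_\sigma$, so it is the optimal matching $\mu$. The digraph $\Gamma(\mu)$ contains the tree and is contained in $\Gamma(\sigma)$, so $d_\mu=d_\sigma$. Every $\sigma(i)$ is a maximizer at these prices. Therefore $\sigma$ is the extension of $\mu$, and $\Psi(I)$ is the given profile. ∎

**Lemma 5.2.** *The sorts of Section 3 satisfy (R4).*

*Proof.* Fix $v$, $P$ and $\lambda$. Let $C$ be the set of children of $v$, and join $i\in C$ to $u\in P$ when $u\in S_i$. For $J\subseteq P$, the candidates $x$ with $\partial x=J$ correspond exactly to the full profiles of the graph between $C$ and $J$: the profile lists the multiplicities of the branches of $x$.

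Let $\mathcal M$ be the transversal matroid on $C\sqcup P$ presented by the sets $\{i\}\cup(P\cap S_i)$ for $i\in C$. Independence is decidable by bipartite matching. The bases are the sets $(C\setminus I)\cup J$ such that $I$ has a perfect matching with $J$.

Give the elements of $C$ weight $1$. Applying Lemma 5.1 to each $J$ yields a weight-preserving, polynomial-time bijection from bases to candidates. Theorem 2.2 now gives (R4a).

For (R4b) we use the rejection method of [JVV86]. Let $g$ be the size of the ground set. If $g=0$ there is one candidate and nothing to prove. Otherwise, decide the elements in order.

At each step, estimate within $1\pm1/(4g)$ the total weight of the remaining bases that contain the next element, and of those that omit it. Each total is either zero, which is testable, or is given by Theorem 2.2 for a minor of $\mathcal M$. Choose between the two possibilities in proportion to the estimates.

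Let $\phi$ be the product of the probabilities of the choices made, and let $Q$ be the resulting basis. If all estimates are accurate, then
$$\phi\ge\Bigl(1-\frac1{2g}\Bigr)^{g}\,\frac{\lambda(Q)}Z\ge\frac{\lambda(Q)}{2Z}.$$
Output the candidate corresponding to $Q$ with probability $\min\{1,\lambda(Q)/(M\phi)\}$, and output $\bot$ otherwise.

Imagine that the estimates are drawn in advance for all nodes of the decision tree, each conditioned on being accurate. For every such table, and $M\ge2Z$, each basis is accepted with probability exactly $\lambda(Q)/M$. A real run consults at most $2g$ estimates. If each fails with probability at most $\delta/(4g)$, the two experiments can be coupled except with probability $\delta/2$. The remaining $\delta/2$ covers rounding. ∎

## 6 Other Applications of the Main Results

### 6.1 Unlabelled graphs of bounded treewidth

Fix $k\ge1$ and an MSO sentence $\varphi$, which may quantify over sets of vertices and sets of edges.

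> **Problem:** #UnlabelledTW$(k,\varphi)$
> **Input:** $n\ge1$ in unary
> **Output:** The number of isomorphism classes of simple $n$-vertex graphs of treewidth at most $k$ that satisfy $\varphi$

A *boundaried graph* $(G,X)$ is a graph with an ordered tuple $X$ of distinct vertices. Isomorphisms must preserve the tuple. Two such graphs with boundaries of equal length have the same *type* if gluing any boundaried graph to both along the boundary gives the same truth value of $\varphi$.

Courcelle [Cou90] proved that there are finitely many types for each boundary length. The type of a graph obtained by gluing, or by forgetting a boundary vertex, depends only on the types of the constituents. For boundaries of length at most $k+1$, these operations are therefore described by fixed finite tables.

**Pieces.** Write $G^X$ for $G$ with $X$ made into a clique. A *piece* is a boundaried graph $(G,X)$ such that:

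- $X$ is independent;
- the *interior* $G-X$ is nonempty and connected;
- every vertex of $X$ has a neighbour in the interior;
- $G^X$ has treewidth at most $k$.

A *pivot* is an interior vertex $p$ such that $G^{X\cup\{p\}}$ has treewidth at most $k$. A piece with a chosen pivot is *pointed*.

For each connected component $C$ of $G-X-p$, take the graph induced on $C\cup N(C)$ and delete the edges inside $N(C)$. Give it the boundary $N(C)$, ordered as in the tuple $(X,p)$. We call this a *subpiece attached at $N(C)$*.

**Lemma 6.1.** *Every piece has a pivot and at most $k$ boundary vertices, and subpieces are pieces. For $|X|\le k$, the classes of pointed pieces correspond bijectively to the following data:*

- *a subset of $X$, namely the neighbours of $p$;*
- *a multiset of pairs $(Y,y)$, where $p\in Y\subseteq X\cup\{p\}$ and $y$ is a class of pieces with $|Y|$ boundary vertices.*

*The only constraint is that each vertex of $X$ is a neighbour of $p$ or lies in some $Y$.*

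*Proof.* Take a tree decomposition of $G^X$ of width at most $k$. The bags meeting the interior form a subtree, as do the bags containing any one vertex of $X$. These subtrees meet pairwise. By the Helly property, some bag contains $X$ and an interior vertex $p$. So $p$ is a pivot and $|X|\le k$.

A subpiece with its boundary made into a clique is a subgraph of $G^{X\cup\{p\}}$, so a subpiece is a piece. Every component of $G-X-p$ is adjacent to $p$, since the interior is connected. A pointed piece thus yields data as stated, and the data are invariant under isomorphism.

Conversely, given the data, glue each $y$ to its set $Y$. The result satisfies the connectivity conditions and has the prescribed subpieces. Its treewidth condition holds because $|X|+1\le k+1$ and gluing along cliques preserves treewidth at most $k$. ∎

**Theorem 6.2.** *#UnlabelledTW$(k,\varphi)$ admits an FPRAS, and the set of classes that it counts admits an FPAUS whenever it is nonempty.*

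*Proof.* We construct a replacement system with $L=\mathrm{poly}(n)$ and apply Theorem 4.3.

*Objects and sorts.* For each interior size up to $n$, each boundary length and each type, there are two sorts. One contains the classes of pieces with these parameters, and the other the classes of their pointed versions. Order the sorts by interior size, putting pointed sorts first in case of a tie. The last sort consists of the graphs to be counted. All sorts are disjoint.

The *code* of a pointed piece lists the data of Lemma 6.1 in sorted order, using the codes of its subpieces. The code of a piece is the least code of its pointed versions. The code of a graph in the last sort is the sorted list of the codes of its components, viewed as pieces with empty boundary. We tag each code with its kind. By induction, codes have length $O(n)$ and identify classes.

The parts are as follows.

- A piece has one part, its pointed version of least code.
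- The parts of a pointed piece are the distinct classes of its subpieces.
- The parts of a graph in the last sort are the distinct classes of its components.

*Conditions (R1) and (R2).* Each pointed node of an unfolding uses a new vertex as its pivot, so unfoldings have at most $2n+1$ nodes.

An *occurrence* in a graph is an ordered tuple of at most $k$ vertices together with a component left by its removal. There are $n^{O(k)}$ occurrences, and every piece that arises recursively is given by one. Treewidth at most $k$ is testable in polynomial time [ACP87]. So dynamic programming over occurrences computes all codes and types, as in the isomorphism test of [Bod90].

*Condition (R4).* For a sort of unpointed pieces, we list the candidates by forgetting the pivot of each pointed member of $P$ and testing the result.

For a pointed sort, we enumerate the data of Lemma 6.1 by dynamic programming. Start with a choice of the neighbours of $p$ in $X$, and process the pieces $y\in P$ in order. For each $y$, choose its multiplicity at each of the at most $2^k$ sets $Y$. Multiply the weight by $\lambda(y)$ unless all these multiplicities are zero.

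The state records the interior size, the type of the graph built so far with boundary $(X,p)$, and the vertices of $X$ that already have an interior neighbour. Each candidate corresponds to exactly one accepting path, of weight $\lambda(\partial x)$. We can therefore compute $Z$ exactly and sample a candidate in proportion to its weight. Accepting the sample with probability $Z/M$ gives (R4b). The last sort is treated in the same way, with no boundary or pivot.

*Condition (R3).* For each $x\in S_t$, fix a graph $G$ representing it. Realize $U(x)$ in $G$ by choosing a pivot for each piece node and one subpiece or component for each part. Every non-root node now has an occurrence in $G$. A pointed node has the same occurrence as its parent. Incomparable nodes have disjoint, non-adjacent interiors.

Since the sorts are disjoint, the left side of (R3) counts tuples $(x,A,y_1,\dots,y_j)$. Here $A=\{a_1,\dots,a_j\}$ is an antichain of $F$-repeats in preorder, and $y_i$ is any object in the sort of $\langle a_i\rangle$. Replace each occurrence $a_i$ by $y_i$, and call the result $G'$.

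By Lemma 6.1 and the definition of types, exchanging a subpiece for another of the same sort preserves the sort of a pointed piece. Forgetting the pivot maps a pointed sort into the corresponding unpointed sort. Exchanging a component for another of the same sort preserves the last sort.

Working upwards in $U(x)$, we conclude that every proper ancestor of a member of $A$, other than the root, still has an occurrence in $G'$ with the same boundary. We also conclude that $G'$ represents some $x'\in S_t$.

Define sources as in Proposition 3.1. A source node $b_i$ is not at or below a member of $A$, so it has an occurrence in $G'$. Identify $G'$ with a fixed representative of $x'$. Record $x'$ and, for each $i$:

- the preorder number of $a_i$ and whether it is pointed;
- the occurrence of $y_i$ in $G'$, with its pivot if it is pointed;
- the source, as an element of $F$ or an occurrence in $G'$.

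There are at most $N_t\bigl(\mathrm{poly}(n)(|F|+1)\bigr)^j$ records.

The record shows each $y_i$ directly. To recover $x$, overwrite the occurrences $a_1,\dots,a_j$ in order with the underlying pieces of their sources, updating the interiors of the recorded occurrences that contain them. By Lemma 2.3(3), each source has been fully restored before it is copied. This recovers $x$, and the preorder numbers give $A$. The encoding is injective, which proves (R3). ∎

**Corollary 6.3.** *For every fixed minor-closed class that excludes a planar graph, the unlabelled $n$-vertex members admit an FPRAS and, when any exist, an FPAUS.*

*Proof.* The class has bounded treewidth [RS86]. It has finitely many excluded minors [RS04], so it is MSO-definable. ∎

### 6.2 Tree automata over unordered trees

**Theorem 6.4.** *Fix $r$. Given a nondeterministic automaton over labelled ordered trees of arity at most $r$, and $n$ in unary, consider the accepted trees with $n$ nodes up to permutations of children. Their classes admit an FPRAS and, when any exist, an FPAUS.*

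*Proof.* For a state $q$ and size $s\le n$, let $S_{q,s}$ consist of the classes of unordered labelled trees with $s$ nodes that have an ordering accepted from $q$. Order the sorts by $s$, and define parts as in Section 3. Condition (R1) is clear. Membership is decided from the bottom up, trying at most $r!$ orderings at each node, which gives (R2). For (R4), bounded arity allows us to list all candidates.

For (R3), fix an ordering of each $x$ and an accepting run on it. Each non-root node $a$ then has a state $q_a$ and a branch size $s_a$, with $\langle a\rangle\in S_{q_a,s_a}$. Replacing its branch by any member of that sort keeps the tree in its own sort. The encoding in Proposition 3.1 therefore applies with $S_{q_a,s_a}$ in place of $S_a$, and Theorem 4.3 finishes the proof. ∎

For a rooted tree $T$ of bounded degree, take its vertices as states, and let each vertex have a transition to every subset of its children. Then $S_{v,s}$ is the set of rooted classes of $s$-vertex subtrees with top vertex $v$. The argument of Theorem 3.2 now gives an FPRAS and an FPAUS for the non-isomorphic subtrees of any prescribed size.
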